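\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,epigraph}
\usepackage[colorlinks]{hyperref}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries Permutations in Maximal Subsemigroups of\\ Infinite Full Transformation Monoids\\[1ex]
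\large\mdseries\itshape Three Questions of East, Mitchell, and P\'eresse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an infinite set. We investigate how a maximal subsemigroup of the full transformation monoid $T_X$ can intersect the symmetric group $\Sym(X)$, and we answer the three questions on this subject that East, Mitchell,and P\'eresse published in 2015.

First, we prove a trichotomy for arbitrary maximal subsemigroups of $T_X$. It implies that each of them contains all finitary permutations of some infinite subset of $X$.

Next, we construct, for every $X$, a maximal subsemigroup of $T_X$ that contains no maximal subsemigroup of $\Sym(X)$. For countable $X$ we construct one whose permutations are exactly the finitary ones.

Finally, when $|X|$ is regular, and in particular when $X$ is countable, we find a maximal subsemigroup of $\Sym(X)$ that is not the intersection of $\Sym(X)$ with any maximal subsemigroup of $T_X$.
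\end{abstract}

\section{Introduction}

\epigraph{\textit{``It seems extremely unlikely that a complete description, in any sense, of maximal subgroups of $\Sym(\Omega)$ exists for infinite $\Omega$.''}}{East, Mitchell, and P\'eresse \cite{EMP}}

When $X$ is finite, the maximal subsemigroups of the full transformation monoid $T_X$ are governed by the symmetric group: each of them either contains $\Sym(X)$ or meets it in a maximal subgroup. When $X$ is infinite, a full list is out of reach, as the epigraph suggests. One may still hope that the link with $\Sym(X)$ survives.

The known classification theorems support this hope. The maximal subsemigroups containing $\Sym(X)$ were found by Gavrilov \cite{Gavrilov} for countable $X$ and by Pinsker \cite{Pinsker} in general. East, Mitchell, and P\'eresse \cite{EMP} found those containing the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, or the stabiliser of a finite partition. They observed that every known example intersects $\Sym(X)$ either in the whole group or in a maximal subsemigroup of it. This led them to the following three questions \cite[Section 1]{EMP}, which they describe as the most interesting ones raised by their work.

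\begin{enumerate}[\quad(Q1)]
\item Is every maximal subsemigroup of $\Sym(X)$ equal to $M\cap\Sym(X)$ for some maximal subsemigroup $M$ of $T_X$?
\item Is there a maximal subsemigroup of $T_X$ that contains no maximal subsemigroup of $\Sym(X)$?
\item Does every maximal subsemigroup of $T_X$ contain a permutation other than the identity?
\end{enumerate}

They suspected that the answer to (Q2) is yes. We know of no earlier answer to any of the three, and we settle them here in $\mathbf{ZFC}$.

\begin{itemize}
\item The answer to (Q1) is \emph{no}. There is a counterexample whenever $|X|$ is regular (Corollary~\ref{cor:Q1}). We do not know whether there is one when $|X|$ is singular.
\item The answer to (Q2) is \emph{yes} for every infinite $X$ (Theorem~\ref{thm:Q2}). For countable $X$, the intersection with $\Sym(X)$ can even be the finitary symmetric group (Theorem~\ref{thm:sharp}).
\item The answer to (Q3) is \emph{yes} for every infinite $X$. A maximal subsemigroup always contains the finitary symmetric group of an infinite subset (Theorem~\ref{thm:Q3}).
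\end{itemize}

Our starting point is the method that Hampenberg Christensen \cite[Theorem 3.13]{HC} developed for the symmetric inverse monoid $I_X$. There, a subsemigroup is shown to be all of $I_X$ by finding one element that carries $X$ \emph{into} a subset $Y$, another that carries part of $Y$ back \emph{out} onto $X$, and enough elements acting on $Y$ in between. The method requires a group that induces $\Sym(Y)$, together with a list of candidate semigroups. We use the same factorisation with neither. Given an arbitrary maximal subsemigroup, we record the sets that it can map into and the sets that it can map out of. Either one of these two families determines the semigroup, or both are as large as possible. For (Q1) we also adapt a second idea from that thesis: order preserving maps and one fixed permutation produce all local permutations \cite[Lemma 4.15]{HC}.

Several other ingredients have earlier sources. Proposition~\ref{prop:criterion} is a unary version, for families that need not come from ideals, of a test for maximal clones due to Cz\'edli and Heindorf \cite{CH}. The diagonal argument in Lemma~\ref{lem:diagonal} follows Macpherson and Neumann \cite{MN}. For countable $X$, the group in Definition~\ref{def:P} is due to Stoller \cite{Stoller}. The choice of an increasing sequence from the fibres of a map, in Theorem~\ref{thm:P}, is the idea behind the relative rank computations of Higgins, Mitchell, and Ru\v{s}kuc \cite{HMR}.

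\subsection{Outline}

The rest of the paper is arranged as follows.

\begin{itemize}
\item[] \textbf{Section \ref{sec:background}}: We fix notation and record two elementary facts about maximal subsemigroups.

\item[] \textbf{Section \ref{sec:maximal}}: We associate two monoids with a family of subsets of $X$, prove the trichotomy and a test for maximality, and answer (Q3).

\item[] \textbf{Section \ref{sec:small}}: We use the test to build maximal subsemigroups with few permutations. This answers (Q2) and shows that our answer to (Q3) is sharp for countable $X$.

\item[] \textbf{Section \ref{sec:sym}}: We show that (Q1) has a positive answer for semigroups that preserve a suitable ideal, and then construct the counterexample.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Conventions}

Throughout, $X$ is an infinite set and $\kappa=|X|$. A \emph{moiety} of a set is a subset which, like its complement, has the cardinality of the whole set. An ordinal is the set of all smaller ordinals. Zero and the limit ordinals count as even.

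Functions are written to the right of their arguments and composed from left to right. The image and preimage of a set $\Sigma$ under $f$ are $\Sigma f$ and $\Sigma f^{-1}$. A \emph{fibre} of $f\in T_X$ is the preimage of a point of $X$. We write $\gen{\dots}$ for the semigroup generated by the listed sets and elements.

\subsection{Permutations}

\begin{definition}[Finitary permutation]
The \emph{support} of $p\in\Sym(X)$ is the set $\supp(p)$ of points that $p$ moves, and $p$ is \emph{finitary} if its support is finite. For $Y\subseteq X$ we regard $\Sym(Y)$ as the group of permutations of $X$ supported in $Y$. Its subgroup of finitary elements is $\FSym(Y)$.
\end{definition}

An \emph{involution} is a permutation whose square is the identity. Every permutation is a product of two involutions, since each of its cycles is a product of two reflections; see also \cite[Lemma 2.2]{Galvin}.

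\subsection{Maximal Subsemigroups}

\begin{definition}[Maximal subsemigroup]
A subsemigroup $M$ of a semigroup $S$ is \emph{maximal} if $M\neq S$ and no subsemigroup lies strictly between $M$ and $S$.
\end{definition}

\begin{lemma}\label{lem:identity}
Every maximal subsemigroup $M$ of $T_X$ contains the identity.
\end{lemma}

\begin{proof}
Otherwise the semigroup $M\cup\{1\}$ equals $T_X$. Then $M$ contains a transposition, and hence its square, which is the identity.
\end{proof}

The next lemma is a special case of a standard observation about finite relative rank; compare \cite[Proposition 3.5]{HC}.

\begin{lemma}\label{lem:zorn}
Let $P$ be a proper subgroup of a group $S$, and suppose that $\gen{P,s}=S$ for some $s\in S$. Then $P$ is contained in a maximal subsemigroup of $S$, and also in a maximal subgroup of $S$.
\end{lemma}

\begin{proof}
We have $s\notin P$. By Zorn's Lemma there is a subsemigroup that is maximal subject to containing $P$ and omitting $s$. Any larger subsemigroup contains $s$ and so equals $S$. The same argument applies to subgroups.
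\end{proof}

\section{Maximal Subsemigroups of $T_X$}\label{sec:maximal}

In this section we prove statements that hold for all maximal subsemigroups of $T_X$, with no assumption on the permutations they contain.

\subsection{Preliminary Results}

\begin{definition}[Upper family]
An \emph{upper family} is a non-empty collection $\cA$ of subsets of $X$ that is closed under taking supersets. For such a family we put
\begin{align*}
\Out(\cA)&=\set{f\in T_X\mid (\forall\Sigma\subseteq X)\ \ \Sigma f\in\cA\Rightarrow\Sigma\in\cA},\\
\In(\cA)&=\set{f\in T_X\mid (\forall A\in\cA)\ \ f\text{ is injective on }A\Rightarrow Af\in\cA}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:basic}
Let $\cA$ be an upper family. Then the following hold:
\begin{enumerate}[\normalfont(i)]
\item $\Out(\cA)$ and $\In(\cA)$ are submonoids of $T_X$;
\item a permutation $p$ lies in $\Out(\cA)$ if and only if $Ap^{-1}\in\cA$ for all $A\in\cA$, and it lies in $\In(\cA)$ if and only if $Ap\in\cA$ for all $A\in\cA$;
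\item if $\cA$ omits some subset of $X$ of cardinality $\kappa$, then both monoids are proper.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the three parts in turn.
\begin{enumerate}[(i)]
\item Both sets contain the identity. If $f,g\in\Out(\cA)$ and $\Sigma fg\in\cA$, then $\Sigma f\in\cA$ and so $\Sigma\in\cA$. If $f,g\in\In(\cA)$ and $fg$ is injective on $A\in\cA$, then $f$ is injective on $A$ and $g$ is injective on $Af$. Hence $Af\in\cA$ and $Afg\in\cA$.
\item This restates the definitions for a bijection.
\item Let $\Sigma\notin\cA$ have cardinality $\kappa$, and note that $X\in\cA$. A map that sends $\Sigma$ onto $X$ is not in $\Out(\cA)$. An injection with image $\Sigma$ is not in $\In(\cA)$. \qedhere
\end{enumerate}
\end{proof}

Conversely, every monoid gives rise to two upper families.

\begin{definition}[The families of a monoid]
For a submonoid $M$ of $T_X$ we put
\begin{align*}
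\cO(M)&=\set{A\subseteq X\mid Au=X\text{ for some }u\in M},\\
\cI(M)&=\set{A\subseteq X\mid Xw\subseteq A\text{ for some injective }w\in M}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:contained}
Let $M$ be a submonoid of $T_X$. Then $\cO(M)$ and $\cI(M)$ are upper families, and $M$ is contained in both $\Out(\cO(M))$ and $\In(\cI(M))$.
\end{lemma}

\begin{proof}
Both families contain $X$ and are closed under supersets. Let $f\in M$. If $\Sigma fu=X$ with $u\in M$, then $fu$ shows that $\Sigma\in\cO(M)$. If $w\in M$ is injective, $Xw\subseteq A$, and $f$ is injective on $A$, then $wf\in M$ is injective and $Xwf\subseteq Af$. So $Af\in\cI(M)$.
\end{proof}

We can now state the trichotomy on which our answers to (Q1) and (Q3) rest.

\begin{theorem}\label{thm:trichotomy}
Let $M$ be a maximal subsemigroup of $T_X$. Then at least one of the following holds:
\begin{enumerate}[\normalfont(i)]
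\item $M=\Out(\cO(M))$;
\item $M=\In(\cI(M))$;
\item every subset of $X$ of cardinality $\kappa$ belongs to both $\cO(M)$ and $\cI(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:identity}, $M$ is a monoid. If (iii) fails, then one of $\Out(\cO(M))$ and $\In(\cI(M))$ is a proper subsemigroup of $T_X$ by Lemma~\ref{lem:basic}. It contains $M$ by Lemma~\ref{lem:contained}, and so it equals $M$.
\end{proof}

Our examples will come from the following test.

\begin{proposition}\label{prop:criterion}
Let $\cA$ be an upper family satisfying these two conditions:
\begin{enumerate}[\normalfont(i)]
\item $\cA$ omits some subset of $X$ of cardinality $\kappa$;
\item for every $A\in\cA$ there is $u\in\Out(\cA)$ with $Au=X$.
\end{enumerate}
Then $\Out(\cA)$ is a maximal subsemigroup of $T_X$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, $M=\Out(\cA)$ is a proper subsemigroup. Let $f\in T_X\setminus M$. Choose $\Sigma\notin\cA$ with $\Sigma f\in\cA$, and choose $u\in M$ with $\Sigma fu=X$.

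Given $h\in T_X$, pick for every $x\in X$ a point $x\ell\in\Sigma$ with $x\ell fu=xh$. The image of any set under $\ell$ is a subset of $\Sigma$, so it is not in $\cA$. Hence $\ell\in M$, and $h=\ell fu\in\gen{M,f}$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $J$ be a submonoid of $T_X$ such that $\cO(J)$ omits some subset of $X$ of cardinality $\kappa$. Then $\Out(\cO(J))$ is a maximal subsemigroup of $T_X$ containing $J$.
\end{corollary}

\begin{proof}
It contains $J$ by Lemma~\ref{lem:contained}, so condition (ii) of Proposition~\ref{prop:criterion} holds.
\end{proof}

\subsection{Finitary Permutations}

Here we answer (Q3). The first lemma is needed for cases (i) and (ii) of the trichotomy.

\begin{lemma}\label{lem:delete}
Let $M$ be a submonoid of $T_X$, let $\cA$ be either $\cO(M)$ or $\cI(M)$, and suppose that $Z=\bigcap_{A\in\cA}A$ is finite. Then $A\setminus F\in\cA$ for every $A\in\cA$ and every finite $F\subseteq X\setminus Z$.
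\end{lemma}

\begin{proof}
By induction we may assume that $F=\{x\}$. Since $\cA$ is an upper family, a point $z$ lies in $Z$ if and only if $X\setminus\{z\}\notin\cA$.

\emph{Case 1: $\cA=\cO(M)$.} Choose $u\in M$ with $Au=X$, and recall that $u\in\Out(\cA)$. Let $z\in Z$. The set $(X\setminus\{z\})u$ is not in $\cA$, so it differs from $X$. It contains $X\setminus\{zu\}$ because $u$ is surjective, and so it equals $X\setminus\{zu\}$. Therefore $zu\in Z$, and $z$ is the only preimage of $zu$.

As $Z$ is finite, it follows that $Zu=Z$ and $Zu^{-1}=Z$. Hence $xu\notin Z$, which means that $X\setminus\{xu\}\in\cA$. This set is contained in $(A\setminus\{x\})u$. So $(A\setminus\{x\})u\in\cA$, and therefore $A\setminus\{x\}\in\cA$.

\emph{Case 2: $\cA=\cI(M)$.} Here $Z$ is the intersection of the images of the injections in $M$. Choose an injective $w\in M$ with $Xw\subseteq A$. Let $z\in Z$, and let $y$ be its unique preimage under $w$. For every injective $v\in M$ we have $z\in Xvw$, and so $y\in Xv$. Thus $y\in Z$. This shows that $Z\subseteq Zw$, and so $Z=Zw$ by finiteness.

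If $x\notin Xw$, then $w$ shows that $A\setminus\{x\}\in\cA$. Otherwise $x=x_0w$ with $x_0\notin Z$. Choose an injective $v\in M$ with $x_0\notin Xv$. Then $vw$ is injective and $Xvw\subseteq A\setminus\{x\}$.
\end{proof}

The second lemma handles case (iii).

\begin{lemma}\label{lem:diagonal}
Let $M$ be a submonoid of $T_X$ such that every subset of $X$ of cardinality $\kappa$ belongs to both $\cO(M)$ and $\cI(M)$. If $\gen{M,p}=T_X$ for some finitary permutation $p$, then $M=T_X$.
\end{lemma}

\begin{proof}
Partition $X$ into sets $X_n$ $(n\in\omega)$ of cardinality $\kappa$. We claim that, for some $n$, every map $X_n\to X_n$ is the restriction of an element of $M$.

Suppose not. For each $n$ choose a map $a_n\colon X_n\to X_n$ that is not such a restriction, and let $a\in T_X$ be the union of the $a_n$. Since $1\in M$, we can write
\[
a=m_0\,p\,m_1\,p\cdots p\,m_k\qquad\text{with } m_0,\dots,m_k\in M.
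\]
Put $m=m_0m_1\cdots m_k\in M$, and define the finite set
\[
F=\bigcup_{i=1}^{k}\supp(p)\,p\,m_i\,p\cdots p\,m_k.
\]
Follow a point $x$ through the product for $a$. If some occurrence of $p$ moves the point it receives, then $xa\in F$. If none does, then $xa=xm$. Choose $n$ with $X_n\cap F=\emptyset$. Since $X_na\subseteq X_n$, the maps $a$ and $m$ agree on $X_n$. This contradicts the choice of $a_n$ and proves the claim.

Fix $n$ as in the claim. By hypothesis there are an injective $w\in M$ with $Xw\subseteq X_n$ and a $u\in M$ with $X_nu=X$. Given $h\in T_X$, choose $b\colon X_n\to X_n$ such that $xwbu=xh$ for all $x\in X$. Extend $b$ to $b'\in M$. Then $h=wb'u\in M$.
\end{proof}

\begin{theorem}\label{thm:Q3}
Let $X$ be an infinite set and $M$ a maximal subsemigroup of $T_X$. Then there is a subset $Z$ of $X$ such that:
\begin{enumerate}[\normalfont(i)]
\item $\Sym(Z)\subseteq M$;
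\item if $Z$ is finite, then $M$ contains every finitary permutation $p$ with $Zp=Z$.
\end{enumerate}
In particular, $M$ contains $\FSym(Y)$ for some infinite $Y\subseteq X$.
\end{theorem}

\begin{proof}
In case (iii) of Theorem~\ref{thm:trichotomy}, Lemma~\ref{lem:diagonal} and the maximality of $M$ show that $\FSym(X)\subseteq M$. We then take $Z=\emptyset$.

In the other two cases, $M=\Out(\cA)$ with $\cA=\cO(M)$, or $M=\In(\cA)$ with $\cA=\cI(M)$. Put $Z=\bigcap_{A\in\cA}A$. By Lemma~\ref{lem:basic}(ii), a permutation $p$ belongs to $M$ provided that $Ap$ and $Ap^{-1}$ lie in $\cA$ for every $A\in\cA$.

If $p\in\Sym(Z)$, then $Ap=Ap^{-1}=A$, which proves (i). Now let $Z$ be finite and let $p$ be finitary with $Zp=Z$. Both $Ap$ and $Ap^{-1}$ contain $A\setminus(\supp(p)\setminus Z)$, and this set lies in $\cA$ by Lemma~\ref{lem:delete}. This proves (ii).

For the last statement, take $Y=Z$ if $Z$ is infinite and $Y=X\setminus Z$ otherwise.
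\end{proof}

\section{Small Intersections with $\Sym(X)$}\label{sec:small}

In this section we construct maximal subsemigroups of $T_X$ whose permutations do not form a maximal subsemigroup of $\Sym(X)$.

\subsection{Stabiliser of a Moiety}

The first example exists on every infinite set and answers (Q2).

\begin{theorem}\label{thm:Q2}
Let $X$ be an infinite set and $Z$ a moiety of $X$. Then there is a maximal subsemigroup $M$ of $T_X$ such that
\[
M\cap\Sym(X)=\set{p\in\Sym(X)\mid Zp\subseteq Z}.
\]
Moreover, $M$ contains no maximal subsemigroup of $\Sym(X)$.
\end{theorem}

\begin{proof}
Let $\cA=\set{A\subseteq X\mid Z\subseteq A\text{ and }|A\setminus Z|=\kappa}$ and $M=\Out(\cA)$. We check the conditions of Proposition~\ref{prop:criterion}.
\begin{enumerate}[(i)]
\item The set $X\setminus Z$ has cardinality $\kappa$ and is not in $\cA$.
\item Given $A\in\cA$, let $u$ fix $Z$ pointwise, map $A\setminus Z$ onto $X\setminus Z$, and map $X\setminus A$ into $X\setminus Z$. Then $Au=X$. For every $\Sigma\subseteq X$ we have $\Sigma u\cap Z=\Sigma\cap Z$ and $|\Sigma u\setminus Z|\leq|\Sigma\setminus Z|$. So $u\in M$.
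\end{enumerate}
Hence $M$ is maximal.

If $p$ is a permutation in $M$, then $Z\subseteq Ap^{-1}$ for all $A\in\cA$, and so $Zp\subseteq\bigcap_{A\in\cA}A=Z$. Conversely, let $Zp\subseteq Z$ and $A\in\cA$. Then $Ap^{-1}$ contains $Z$. It also contains $(A\setminus Z)p^{-1}$, which has cardinality $\kappa$ and is disjoint from $Z$. So $Ap^{-1}\in\cA$, and $p\in M$.

Finally, let $H=\set{p\in\Sym(X)\mid Zp\setminus Z\text{ is finite}}$. This is a semigroup, because
\[
Zpq\setminus Z\subseteq(Zp\setminus Z)q\cup(Zq\setminus Z).
\]
It contains every transposition, and it contains no permutation that interchanges $Z$ and $X\setminus Z$. Thus $M\cap\Sym(X)\subsetneq H\subsetneq\Sym(X)$, so no subsemigroup of $M\cap\Sym(X)$ is maximal in $\Sym(X)$.
\end{proof}

This $M$ does not contain $\FSym(Y)$ for any cofinite $Y$. So the set $Z$ in Theorem~\ref{thm:Q3} cannot always be taken finite.

\subsection{The Finitary Symmetric Group}

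We now show that, for countable $X$, the group in Theorem~\ref{thm:Q3}(ii) can be the whole intersection with $\Sym(X)$.

Let $X$ be countably infinite and let $Z\subseteq X$ be finite, possibly empty. Identify $Y=X\setminus Z$ with the set of rational numbers in $[0,1]$, and partition $Y$ into three dense sets $E_0,E_1,E_2$.

\begin{definition}[Convergent set]
An infinite subset of $Y$ is \emph{convergent} if it has exactly one accumulation point in $[0,1]$. We call this point its \emph{limit}.
\end{definition}

Every infinite subset of $Y$ has a convergent subset. An infinite subset of a convergent set is convergent with the same limit, so two convergent sets with infinite intersection have the same limit. For each $i$, every point of $[0,1]$ is the limit of a convergent subset of $E_i$.

\begin{definition}[Frame]
A \emph{frame} is a triple $(A_0,A_1,A_2)$ of convergent sets with $A_i\subseteq E_i$ for each $i$. A set $\Sigma\subseteq X$ \emph{hits} this frame if $\Sigma\cap A_i$ is infinite for each $i$.
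\end{definition}

\begin{lemma}\label{lem:frames}
There is a set $\cF$ of frames with the following property. For every $q\in\Sym(Y)\setminus\FSym(Y)$ there is $(A_0,A_1,A_2)\in\cF$ such that $(A_0\cup A_1\cup A_2)q$ hits no frame in $\cF$.
\end{lemma}

\begin{proof}
List $\Sym(Y)\setminus\FSym(Y)$ as $(q_\alpha)_{\alpha<2^{\aleph_0}}$. We recursively choose frames $(A^\alpha_0,A^\alpha_1,A^\alpha_2)$ such that each $A^\alpha_iq_\alpha$ is convergent and is contained in a single $E_j$.

At stage $\alpha$, call a point of $[0,1]$ \emph{new} if it is not the limit of any $A^\beta_i$ or $A^\beta_iq_\beta$ with $\beta<\alpha$. Fewer than $2^{\aleph_0}$ points are excluded, so new points exist. Write $q=q_\alpha$, $A_i=A^\alpha_i$, and $\Sigma_\alpha=(A_0\cup A_1\cup A_2)q$. We will ensure that condition (a) holds, together with one of (b) and (c).
\begin{enumerate}[\quad(a)]
\item Some $A_i$ has a new limit.
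\item $\Sigma_\alpha$ is disjoint from some $E_j$.
\item The three sets $A_iq$ lie in three different sets $E_j$, some $A_iq$ has a new limit, and some $A_iq$ is disjoint from $A_0\cup A_1\cup A_2$.
\end{enumerate}
To \emph{shrink} an infinite set $A\subseteq E_i$ means to replace it by an infinite subset $A'$ such that $A'$ and $A'q$ are convergent and $A'q$ lies in a single $E_j$. This is always possible, and it does not change a limit that already exists.

\emph{Case 1: some $E_iq$ has infinite intersection with two different sets $E_k$ and $E_{k'}$.} For each of the two indices $i'\neq i$, choose a convergent $A_{i'}\subseteq E_{i'}$ with a new limit, and shrink it. The images of these two sets under $q$ lie in sets $E_j$ and $E_{j'}$, where possibly $j=j'$. After interchanging $k$ and $k'$ if necessary, we have $\{j,j',k\}\neq\{0,1,2\}$. Obtain $A_i$ by shrinking $E_i\cap E_kq^{-1}$. Then (a) and (b) hold.

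\emph{Case 2: each $E_iq$ has infinite intersection with only one set $E_{j(i)}$.} Since $q$ maps $Y$ onto $Y$, the map $i\mapsto j(i)$ is a permutation of $\{0,1,2\}$, and $E_iq$ differs from $E_{j(i)}$ by a finite set. Name the indices $i_0,i_1,i_2$ so that $E_{i_0}\cap\supp(q)$ is infinite. Make the following choices:
\begin{itemize}
\item $A_{i_0}=E_{i_0}\cap\supp(q)$;
\item $A_{i_1}\subseteq E_{i_1}$ is convergent with a new limit;
\item $A_{i_2}\subseteq E_{i_2}$ is such that $A_{i_2}q$ is convergent with a new limit.
\end{itemize}
Shrink all three sets. Then pick points one at a time from the three sets in rotation. If $F$ is the finite set of points picked so far, pick the next point outside $F\cup Fq\cup Fq^{-1}$. Replace each $A_i$ by the infinite set of points picked from it.

Now no picked point is the image under $q$ of a different picked point, and $q$ fixes no point of $A_{i_0}$. So $A_{i_0}q$ is disjoint from $A_0\cup A_1\cup A_2$. Thus (a) and (c) hold, and the recursion is complete.

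Let $\cF$ consist of the chosen frames. Suppose that $\Sigma_\alpha$ hits $(A^\beta_0,A^\beta_1,A^\beta_2)$. Then (b) fails at stage $\alpha$, so (c) holds there. Hence the sets $\Sigma_\alpha\cap E_j$ are the three sets $A^\alpha_iq_\alpha$ in some order. Each $\Sigma_\alpha\cap E_j$ has infinite intersection with $A^\beta_j$, and so has the same limit as $A^\beta_j$.

If $\beta>\alpha$, this contradicts (a) at stage $\beta$. If $\beta<\alpha$, it contradicts the existence of a new limit in (c) at stage $\alpha$. If $\beta=\alpha$, it contradicts the disjointness in (c).
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $X$ be a countably infinite set and $Z$ a finite subset of $X$. Then there is a maximal subsemigroup $M$ of $T_X$ such that
\[
M\cap\Sym(X)=\set{p\in\FSym(X)\mid Zp=Z}.
\]
In particular, some maximal subsemigroup of $T_X$ intersects $\Sym(X)$ in exactly $\FSym(X)$.
\end{theorem}

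\begin{proof}
Take $\cF$ from Lemma~\ref{lem:frames}. Let $\cA$ be the upper family of all sets that contain $Z$ and hit some frame in $\cF$, and put $M=\Out(\cA)$. We check the conditions of Proposition~\ref{prop:criterion}.
\begin{enumerate}[(i)]
\item The infinite set $E_0$ is not in $\cA$.
\item Let $A\in\cA$ hit $(A_0,A_1,A_2)\in\cF$. Let $u$ fix $Z$ pointwise, map each $A\cap A_i$ bijectively onto $E_i$, and map all remaining points to a single point of $E_0$. Then $Au=X$. Suppose that $\Sigma\notin\cA$. If $Z\nsubseteq\Sigma$, then $Z\nsubseteq\Sigma u$. Otherwise $\Sigma\cap A_i$ is finite for some $i$. Then $\Sigma u\cap E_i$ is finite, so $\Sigma u$ hits no frame. In both cases $\Sigma u\notin\cA$, and hence $u\in M$.
\end{enumerate}
So $M$ is maximal.

Whether a set hits a frame is unaffected by finite changes. Therefore every finitary $p$ with $Zp=Z$ lies in $M$, and $\bigcap_{A\in\cA}A=Z$.

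Conversely, let $p$ be a permutation in $M$. Then $Z\subseteq Ap^{-1}$ for all $A\in\cA$. So $Zp\subseteq Z$, and hence $Zp=Z$. Let $q\in\Sym(Y)$ agree with $p^{-1}$ on $Y$. If $p$ were not finitary, then Lemma~\ref{lem:frames} would provide a frame $(A_0,A_1,A_2)\in\cF$ such that $A=Z\cup A_0\cup A_1\cup A_2$ satisfies $A\in\cA$ and $Ap^{-1}\notin\cA$. This contradicts Lemma~\ref{lem:basic}(ii).
\end{proof}

Theorems~\ref{thm:Q3} and~\ref{thm:sharp} together describe the smallest possible behaviour on a countable set. If $M\cap\Sym(X)$ is countable, then the set $Z$ in Theorem~\ref{thm:Q3} is finite. So the intersection contains one of the groups $\set{p\in\FSym(X)\mid Zp=Z}$, and each of these groups occurs as an intersection.

\section{Maximal Subsemigroups of $\Sym(X)$}\label{sec:sym}

In this section we turn to (Q1). We begin with a positive result, which shows where a counterexample cannot be found.

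\subsection{Stabiliser of an Ideal}

An \emph{ideal} on $X$ is a non-empty family of subsets of $X$ that is closed under subsets and finite unions. It is \emph{proper} if it does not contain $X$.

\begin{proposition}\label{prop:ideal}
Let $G$ be a maximal subsemigroup of $\Sym(X)$. Suppose that $\cJ$ is a proper ideal on $X$ containing a set of cardinality $\kappa$, and that $\Sigma p\in\cJ$ for all $\Sigma\in\cJ$ and $p\in G$. Then $G=M\cap\Sym(X)$ for some maximal subsemigroup $M$ of $T_X$.
\end{proposition}

\begin{proof}
Choose a moiety $A$ of $X$ with $A\in\cJ$, and a moiety $B$ of $A$. Let $u$ fix $X\setminus A$ pointwise, map $B$ onto $A$, and map $A\setminus B$ into $A$. Then $\Sigma u\subseteq\Sigma\cup A$ for every $\Sigma$. So every element of the monoid $J=\gen{G,u,1}$ maps members of $\cJ$ to members of $\cJ$, and hence $A\notin\cO(J)$. By Corollary~\ref{cor:criterion}, $M=\Out(\cO(J))$ is a maximal subsemigroup containing $G$.

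The moiety $C=B\cup(X\setminus A)$ satisfies $Cu=X$, so $C\in\cO(J)$. A permutation that maps $A$ onto $C$ is therefore not in $M$. Thus $G\subseteq M\cap\Sym(X)\neq\Sym(X)$, and the maximality of $G$ gives the result.
\end{proof}

\subsection{Piecewise Increasing Permutations}

From now on, $\kappa$ is regular. The triples $(\delta,\alpha,\beta)$ of ordinals with $\alpha,\beta<\delta<\kappa$ are well-ordered lexicographically. There are $\kappa$ of them, and each has fewer than $\kappa$ predecessors, so their order type is $\kappa$. We identify $X$ with this well-ordered set and define an involution $\pi$ of $X$ by
\[
(\delta,\alpha,\beta)\pi=(\delta,\beta,\alpha).
\]
Every subset of $X$ of cardinality $\kappa$ is unbounded and has order type $\kappa$. Every smaller subset is bounded.

\begin{definition}[Piecewise increasing permutation]\label{def:P}
A permutation $p$ of $X$ is \emph{piecewise increasing} if $X=E\cup A_1\cup\dots\cup A_n$, where $n$ is finite, $|E|<\kappa$, and $p$ is increasing on each $A_i$. We write $P$ for the set of all such permutations.
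\end{definition}

\begin{lemma}\label{lem:P}
The following hold:
\begin{enumerate}[\normalfont(i)]
\item $P$ is a subgroup of $\Sym(X)$, and $\pi\notin P$;
\item every increasing bijection between two moieties of $X$ extends to an element of $P$;
\item $P$ and $\Sym(X)$ have the same orbits on subsets of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We again take the parts in turn.
\begin{enumerate}[(i)]
\item Let $p$ be increasing on the sets $A_i$, which cover $X\setminus E$, and let $p'$ be increasing on the sets $A'_j$, which cover $X\setminus E'$. Then $p^{-1}$ is increasing on the sets $A_ip$, which cover $X\setminus Ep$. Also $pp'$ is increasing on the sets $A_i\cap A'_jp^{-1}$, which cover the complement of $E\cup E'p^{-1}$. So $P$ is a group.

Suppose that $E,A_1,\dots,A_n$ witness that $\pi\in P$. Choose $\delta$ with $n<\delta<\kappa$ such that no point of $E$ has first coordinate $\delta$. The map $\pi$ reverses the order of the $n+1$ points $(\delta,i,n-i)$ with $0\leq i\leq n$. So no two of them lie in the same $A_j$, which is impossible.

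\item Combine the given bijection with the increasing bijection between the complements.

\item Let $A\subseteq X$ and $r\in\Sym(X)$. Define $p$ separately on $B=A$ and on $B=X\setminus A$. If $|B|=\kappa$, use the increasing bijection from $B$ to $Br$. Otherwise use the restriction of $r$. Then $p\in P$ and $Ap=Ar$. \qedhere
\end{enumerate}
\end{proof}

We next show that $P$ and $\pi$ generate the whole symmetric group.

\begin{definition}[Local permutation]
A permutation $s$ of the ordinal $\kappa$ is \emph{local} if there is an unbounded $C\subseteq\kappa$ such that $s$ maps $\set{\alpha\mid\alpha<\gamma}$ onto itself for every $\gamma\in C$.
\end{definition}

The following lemma is due to Bergman and Shelah \cite[Lemma 9]{BS} for $\kappa=\aleph_0$, and it appears as \cite[Lemma 4.13]{HC} for regular $\kappa$. We include the short proof.

\begin{lemma}\label{lem:local}
Every permutation of $\kappa$ is a product of local permutations.
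\end{lemma}

\begin{proof}
It is enough to consider an involution $j$. By regularity there is a continuous strictly increasing sequence $(\gamma_i)_{i<\kappa}$ in $\kappa$ such that $\gamma_0=0$ and $\alpha j<\gamma_{i+1}$ whenever $\alpha<\gamma_i$. If the smaller point of a $2$-cycle of $j$ lies in $[\gamma_i,\gamma_{i+1})$, then the whole cycle lies in $[\gamma_i,\gamma_{i+2})$.

Let $j_0$ consist of the $2$-cycles for which this $i$ is even, and let $j_1$ consist of the others. Then $j=j_0j_1$. The set $\set{\gamma_i\mid i\text{ even}}$ shows that $j_0$ is local, and the set $\set{\gamma_i\mid i\text{ odd}}$ shows that $j_1$ is local.
\end{proof}

In \cite[Lemma 4.15]{HC} the fixed permutation contains a copy of every permutation of size less than $\kappa$, and its construction assumes that $2^\lambda\leq\kappa$ for all $\lambda<\kappa$. Using $\pi$ instead requires no cardinal arithmetic.

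\begin{proposition}\label{prop:rank}
We have $\gen{P,\pi}=\Sym(X)$.
\end{proposition}

\begin{proof}
Put $H=\gen{P,\pi}$. This is a group, since $P$ is a group and $\pi$ is an involution. Fix a moiety $\Sigma$ of $X$ and the increasing bijection $c\colon\kappa\to\Sigma$.

Let $s$ be a local permutation of $\kappa$, with $C$ as in the definition. For $\alpha<\kappa$, let $\alpha^*$ be the least element of $C$ that is greater than $\alpha$. Then $(\alpha s)^*=\alpha^*$. Define maps $e,e'\colon\kappa\to X$ by
\[
\alpha e=(\alpha^*,\alpha,\alpha s),\qquad \alpha e'=(\alpha^*,\alpha,\alpha s^{-1}).
\]
Both maps are increasing, and $e\pi=se'$. Each image contains at most one triple with given first two coordinates, so each image is a moiety of $X$.

By Lemma~\ref{lem:P}(ii), there are $h,h'\in P$ extending $c^{-1}e$ and $(e')^{-1}c$ respectively. For every $\alpha<\kappa$ we have
\[
(\alpha c)h\pi h'=\alpha e\pi h'=\alpha se'h'=(\alpha s)c.
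\]
So the permutation $c^{-1}sc$ of $\Sigma$ extends to an element of $H$. By Lemma~\ref{lem:local}, every permutation of $\Sigma$ extends to an element of $H$. Using Lemma~\ref{lem:P}(ii) again, we conclude that every bijection between two moieties of $X$ extends to an element of $H$.

Call an involution \emph{balanced} if its support is a moiety. The group $P$ contains a balanced involution $\tau$: take two disjoint sets of cardinality $\kappa$ whose union is a moiety, and interchange them by the increasing bijection. If $\tau'$ is any balanced involution, then some bijection from $\supp(\tau)$ to $\supp(\tau')$ carries $2$-cycles to $2$-cycles. It extends to some $g\in H$, and so $\tau'=g^{-1}\tau g\in H$.

Finally, every involution $j$ is a product of two balanced ones. If $|\supp(j)|=\kappa$, split the $2$-cycles of $j$ into two families of cardinality $\kappa$. Otherwise choose a balanced involution $j'$ whose support is disjoint from that of $j$, and write $j=(jj')j'$. Since the involutions generate $\Sym(X)$, we have $H=\Sym(X)$.
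\end{proof}

\subsection{The Counterexample}

Although $P$ is a proper subgroup of $\Sym(X)$, the maximal subsemigroups of $T_X$ do not distinguish between the two groups.

\begin{theorem}\label{thm:P}
Let $X$ be an infinite set of regular cardinality. Then every maximal subsemigroup of $T_X$ that contains $P$ also contains $\Sym(X)$.
\end{theorem}

\begin{proof}
Let $M$ be a maximal subsemigroup of $T_X$ with $P\subseteq M$. We apply Theorem~\ref{thm:trichotomy}.

\emph{Case 1: $M=\Out(\cA)$ or $M=\In(\cA)$ for an upper family $\cA$.} Since $P$ is a group, Lemma~\ref{lem:basic}(ii) shows that $\cA$ is a union of orbits of $P$. By Lemma~\ref{lem:P}(iii), it is a union of orbits of $\Sym(X)$. So $\Sym(X)\subseteq M$ by Lemma~\ref{lem:basic}(ii).

\emph{Case 2: every subset of $X$ of cardinality $\kappa$ belongs to both $\cO(M)$ and $\cI(M)$.} For $f\in T_X$, let $K_f$ be the set of points whose preimage under $f$ has cardinality $\kappa$, and put
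\[
S=\set{f\in T_X\mid |K_f|<\kappa}.
\]
This is one of the semigroups of Gavrilov and Pinsker. By regularity we have $K_{fg}\subseteq K_g\cup(K_f)g$, so $S$ is indeed a subsemigroup. It is proper and contains $\Sym(X)$. It is therefore enough to show that $M\subseteq S$, for then $M=S$ by maximality.

Suppose that $g\in M$ and $|K_g|=\kappa$. Choose $u\in M$ with $(K_g)u=X$. Every fibre of $v=gu\in M$ then has cardinality $\kappa$, and so is unbounded in $X$. Choose also an injective $w\in M$ whose image is contained in a moiety. Then $A=Xw$ is itself a moiety.

Let $h\in T_X$ be arbitrary. We go through the points $a\in A$ in increasing order. If $a=xw$, choose two points $t_a<t'_a$ with
\[
t_av=t'_av=xh,
\]
both greater than all points chosen earlier. This is possible because fewer than $\kappa$ points were chosen earlier, so they form a bounded set.

The set $B=\set{t_a\mid a\in A}$ omits every $t'_a$, so it is a moiety. The map $a\mapsto t_a$ is an increasing bijection from $A$ to $B$. By Lemma~\ref{lem:P}(ii), it extends to some $p\in P$. Then $h=wpv\in M$. Thus $M=T_X$, which is a contradiction.
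\end{proof}

\begin{corollary}\label{cor:Q1}
Let $X$ be an infinite set of regular cardinality. Then there is a maximal subsemigroup $G$ of $\Sym(X)$ such that $M\cap\Sym(X)\neq G$ for every maximal subsemigroup $M$ of $T_X$. There is also a maximal subgroup of $\Sym(X)$ with this property.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:P}(i), Proposition~\ref{prop:rank}, and Lemma~\ref{lem:zorn}, the group $P$ is contained in a maximal subsemigroup of $\Sym(X)$, and also in a maximal subgroup. Let $G$ be either of these. If a maximal subsemigroup $M$ of $T_X$ contains $G$, then $M\cap\Sym(X)=\Sym(X)\neq G$ by Theorem~\ref{thm:P}.
\end{proof}

This completes the answers to the three questions. Regularity was used both in Proposition~\ref{prop:rank} and in Theorem~\ref{thm:P}, and the construction behind Theorem~\ref{thm:sharp} uses countability. We end with the two cases that these restrictions leave open.

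\begin{question}
Does Corollary~\ref{cor:Q1} hold when $|X|$ is singular?
\end{question}

\begin{question}
For which uncountable sets $X$ is there a maximal subsemigroup $M$ of $T_X$ with $M\cap\Sym(X)=\FSym(X)$?
\end{question}

\end{document}
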